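\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumerate}
\usepackage[letterpaper,margin=1.25in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cT}{\mathcal{T}}

\title{Disjoint spanning trees and $k$-arc-strong orientations\\ for a crossing family}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We show that if a graph $G$ has $k$ edge-disjoint spanning trees, and every member $U$ of a crossing family satisfies $|\delta_G(U)|\geq 2k$, then $G$ can be oriented so that every member has at least $k$ outgoing and at least $k$ incoming arcs. The case $k=1$ is a theorem of Abdi, Dalirrooyfard and Neuwohner, and the case of all nonempty proper vertex subsets is the weak orientation theorem of Nash-Williams. More generally, we characterize when such a graph has an orientation covering two crossing-supermodular functions bounded above by $k$; for this characterization the $k$ trees are necessary. Consequently, a digraph with $k$ edge-disjoint spanning trees and no dicut of size less than $2k$ has two disjoint $k$-dijoins.
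\end{abstract}

\section{Introduction}

Graphs in this note are finite and loopless, and may have parallel edges. Two subsets $U,W$ of a set $V$ \emph{cross} if $U\cap W\neq\emptyset$ and $U\cup W\neq V$. A \emph{crossing family} over $V$ is a family of nonempty proper subsets that contains the intersection and the union of any two crossing members. An orientation of a graph $G=(V,E)$ is \emph{$k$-arc-strong for} a family $\cC$ if each member of $\cC$ is left by at least $k$ arcs and entered by at least $k$ arcs. For one to exist, the cut $\delta_G(U)$ of each $U\in\cC$ must have at least $2k$ edges.

Abdi, Dalirrooyfard and Neuwohner~\cite{ADN} proved that this condition is sufficient when $k=1$, the graph is connected and the family is crossing, thereby settling a conjecture of Chudnovsky, Edwards, Kim, Scott and Seymour~\cite{CEKSS}. We extend their theorem to every $k$, with no loss in the cut condition.

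\begin{theorem}\label{thm:main}
Let $k\geq 1$, let $G=(V,E)$ be a graph with $k$ edge-disjoint spanning trees, and let $\cC$ be a crossing family over $V$ with $|\delta_G(U)|\geq 2k$ for all $U\in\cC$. Then $G$ has an orientation that is $k$-arc-strong for $\cC$. Moreover, the directions of all edges outside the $k$ trees may be prescribed arbitrarily.
\end{theorem}

A $2k$-edge-connected graph has $k$ edge-disjoint spanning trees~\cite{NW61,Tutte}. Thus Theorem~\ref{thm:main} also contains the theorem of Nash-Williams~\cite{NW60} that such a graph has a $k$-arc-connected orientation. The graphs in Theorem~\ref{thm:main}, however, may have cuts with only $k$ edges.

We derive Theorem~\ref{thm:main} from a statement about two unrelated families. A function $h$ on a crossing family is \emph{crossing-supermodular} if $h(U)+h(W)\leq h(U\cap W)+h(U\cup W)$ for all crossing members $U,W$. An orientation \emph{covers} $h$ if at least $h(U)$ arcs leave each member $U$. Write $E[U]$ for the set of edges with both ends in $U$, and $x(U)$ for $\sum_{v\in U}x_v$.

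\begin{theorem}\label{thm:two}
Let $k\geq 1$ and let $G=(V,E)$ be a graph with $k$ edge-disjoint spanning trees. For $j=1,2$, let $\cC_j$ be a crossing family over $V$, and let $h_j\colon\cC_j\to\Z$ be crossing-supermodular with $h_j\leq k$. Then $G$ has an orientation covering both $h_1$ and $h_2$ if and only if the system
\begin{equation}\label{eq:system}
x(V)=|E|,\qquad x(U)\geq |E[U]|+h_j(U)\quad\forall j\in\{1,2\},\ \forall U\in\cC_j
\end{equation}
has a solution $x\in\R^V$. In that case, the directions of all edges outside the $k$ trees may be prescribed arbitrarily.
\end{theorem}

The hypothesis on $G$ in Theorem~\ref{thm:two} is exact: the equivalence fails, for suitable $h_1,h_2$, on every graph without $k$ edge-disjoint spanning trees (Proposition~\ref{prop:necessary}).

Like the theorem of~\cite{ADN}, these results bear on the packing of dijoins. In a digraph $D=(V,A)$, let $\delta^+(U)$ and $\delta^-(U)$ be the sets of arcs leaving and entering $U$, and let $\delta(U)$ be their union. If $\emptyset\neq U\subsetneq V$ and $\delta^-(U)=\emptyset$, then $\delta^+(U)$ is a \emph{dicut}. A \emph{$k$-dijoin} is an arc set with at least $k$ arcs in each dicut, and a \emph{dijoin} is a $1$-dijoin. Woodall~\cite{Woodall} conjectured that $A$ splits into $\tau$ dijoins whenever all dicuts have size at least $\tau$. The weighted version, due to Edmonds and Giles~\cite{EG}, was disproved by Schrijver~\cite{S80}.

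Woodall's conjecture would imply that $A$ splits into a $k$-dijoin and an $\ell$-dijoin whenever $k+\ell=\tau$. Even this is open; the case $k=\ell$ is known as Kir\'aly's conjecture. Abdi, Cornu\'ejols and Zlatin~\cite{ACZl} found such a partition for $\ell=1$, and Abdi, Cornu\'ejols and Zambelli~\cite{ACZa} found one when the underlying graph is $\tau$-edge-connected. M\'esz\'aros~\cite{Mes} proved Woodall's conjecture itself when $\tau$ is a prime power and the underlying graph is $(\tau-1,1)$-partition-connected, a condition that requires $\tau-1$ edge-disjoint spanning trees. We obtain the following result, in which a single vertex counts as $2k$-edge-connected.

\begin{theorem}\label{thm:dijoins}
Let $k\geq\ell\geq 1$, let $D=(V,A)$ be a digraph, and let $w\in\{0,1\}^A$ give every dicut weight at least $k+\ell$. Let $A_1$ be the set of weight-$1$ arcs. Suppose that one component of the underlying graph of $(V,A_1)$ has $k$ edge-disjoint spanning trees, and that any other components are $2k$-edge-connected. Then $A_1$ can be partitioned into a $k$-dijoin and an $\ell$-dijoin of $D$.
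\end{theorem}

For $k=\ell=1$ this is Theorem~2 of~\cite{ADN}. For $k=\ell$ and unit weights, it proves Kir\'aly's conjecture for digraphs with $k$ edge-disjoint spanning trees, and so relaxes the hypothesis of $2k$-edge-connectivity in~\cite{ACZa}.

The argument of~\cite{ADN} finds an integral solution to an uncapacitated flow problem and truncates its entries to $0$ and $1$. For $k\geq 2$ truncation is no longer safe, because an entry equal to $2$ counts twice in an inequality but supplies only one arc. We use the same integrality theorem as~\cite{ADN,ACZa}, but we always stay within the set of fractional orientations. We impose linear equations one at a time, while keeping $k$ disjoint bases for the space of changes that remain allowed.

Section~\ref{sec:prelim} collects the known results that we use. Theorems~\ref{thm:main} and~\ref{thm:two} are proved in Section~\ref{sec:proof}, and Theorem~\ref{thm:dijoins} in Section~\ref{sec:dijoins}. Section~\ref{sec:fewer} shows what fails with fewer trees. We do not know whether connectivity alone suffices in Theorem~\ref{thm:main} for $k\geq 2$; this is the subject of Section~\ref{sec:conj}.

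\section{Preliminaries}\label{sec:prelim}

\paragraph{Fractional orientations.}
Let $D=(V,A)$ be an orientation of $G=(V,E)$. The \emph{boundary} of $y\in\R^A$ is the vector $\partial y\in\R^V$ with $(\partial y)_v\coloneqq y(\delta^+(v))-y(\delta^-(v))$. Hence $\partial y(U)=y(\delta^+(U))-y(\delta^-(U))$ for all $U\subseteq V$. We view $y\in[0,1]^A$ as a fractional orientation in which a fraction $y_a$ of the arc $a$ keeps its direction. Its \emph{out-degree vector} $c\in\R^V$ is given by $c_v\coloneqq|\delta^-(v)|+(\partial y)_v$, and satisfies
\begin{equation}\label{eq:out}
c(U)-|E[U]|=\sum_{a\in\delta^+(U)}y_a+\sum_{a\in\delta^-(U)}(1-y_a)\qquad\forall U\subseteq V.
\end{equation}
In particular $c(V)=|E|$. If $y\in\{0,1\}^A$, the right-hand side of~\eqref{eq:out} counts the arcs leaving $U$ in the orientation encoded by $y$. So an orientation covers $h_1$ and $h_2$ precisely when its out-degree vector satisfies~\eqref{eq:system}.

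We need the integrality theorem for flows in the following form.

\begin{theorem}[see \cite{S03}, Corollary 11.2f]\label{thm:flow}
If $y\in\R^A$ has an integral boundary, then there is $y'\in\Z^A$ with $\partial y'=\partial y$ and $\lfloor y\rfloor\leq y'\leq\lceil y\rceil$.
\end{theorem}

\paragraph{Two base polyhedra.}
Since $U\mapsto|E[U]|$ is supermodular, the right-hand sides in~\eqref{eq:system} form two integer-valued crossing-supermodular functions. The next theorem therefore applies to~\eqref{eq:system}.

\begin{theorem}[see \cite{S03}, Theorem 49.8, and \cite{Frank}, \S14.4]\label{thm:box}
For $j=1,2$, let $p_j$ be an integer-valued crossing-supermodular function on a crossing family $\cC_j$ over $V$, and let $m\in\Z$. Put
\[
P\coloneqq\{x\in\R^V: x(V)=m,\ x(U)\geq p_j(U)\ \ \forall j\in\{1,2\},\ \forall U\in\cC_j\}.
\]
Then, for all $b,b'\in\Z^V$, every vertex of the polytope $\{x\in P: b\leq x\leq b'\}$ is integral.
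\end{theorem}

\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:two}}\label{sec:proof}

Fix $k\geq 1$ and a digraph $D=(V,A)$. A \emph{move} is a vector in $\{0,1,-1\}^A$. A \emph{frame} for a linear subspace $L\subseteq\R^V$ is a collection $\cB$ of moves with pairwise disjoint supports, partitioned into classes $B_1,\dots,B_k$, such that $(\partial g: g\in B_i)$ is a basis of $L$ for each $i$. An arc is \emph{active} if it lies in the support of a move of the frame. For example, $k$ edge-disjoint spanning trees give a frame for $\{x: x(V)=0\}$, whose moves are the unit vectors of the tree arcs.

The \emph{width} of a set $U\subseteq V$ is the integer
\[
\omega(U)\coloneqq\sum_{g\in\cB}|\partial g(U)|.
\]
As the supports are disjoint, $\omega(U)$ is at most the number of active arcs in $\delta(U)$. We call $U$ \emph{free} if $x(U)\neq 0$ for some $x\in L$, and we call a vertex $v$ free if $\{v\}$ is free.

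\paragraph{Imposing an equation.}
Our first lemma restricts a frame to the hyperplane given by a set of small width, and leaves some moves to spare. It is a linear-algebraic analogue of splitting off edges at a vertex of low degree in a union of $k$ spanning trees (see~\cite{Frank} for such constructions).

\begin{lemma}\label{lem:slice}
Let $\cB$ be a frame for $L$, and let $U$ be a free set with $\omega(U)\leq 2k-1$. Then there are a frame $\cB'$ for $L'\coloneqq\{x\in L: x(U)=0\}$ and a set $R$ of $2k-\omega(U)$ further moves such that
\begin{enumerate}[(i)]
\item $\partial u\in L$ and $\partial u(U)=1$ for all $u\in R$, and
\item the moves of $\cB'\cup R$ have pairwise disjoint supports, consisting of arcs active in $\cB$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\phi(g)\coloneqq\partial g(U)$ and $\phi(B)\coloneqq\sum_{g\in B}\phi(g)$. After negating some moves, we may assume $\phi(g)\geq 0$ for all $g\in\cB$. Call $g$ \emph{positive} if $\phi(g)>0$. Let $\omega_i$ be the initial value of $\phi(B_i)$. Then $\sum_i\omega_i=\omega(U)$, and $\omega_i\geq 1$ because $U$ is free. Observe that if a class has exactly one positive move, then the boundaries of its other moves form a basis of $L'$.

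Start with $R=\emptyset$. For each $i$ with $\omega_i=1$, transfer the positive move of $B_i$ to $R$. With $I\coloneqq\{i:\omega_i\geq 2\}$, we now have
\begin{equation}\label{eq:pool}
|R|=k-|I|=2k-\omega(U)+\sum_{i\in I}(\omega_i-2).
\end{equation}
We treat the indices $i\in I$ one after another. For each, we modify $B_i$ so that its boundaries form a basis of $L'$, while decreasing $|R|$ by at most $\omega_i-2$. By~\eqref{eq:pool}, at least $2k-\omega(U)$ moves then remain in $R$ at the end, and we discard any surplus.

When the turn of $i$ comes, \eqref{eq:pool} and $\omega(U)\leq 2k-1$ give
\begin{equation}\label{eq:enough}
|R|\geq\phi(B_i)-1.
\end{equation}
Suppose that $B_i$ has $p\geq 2$ positive moves. By~\eqref{eq:enough}, each of them satisfies $\phi(g)\leq|R|$. For $u\in R$, expand
\[
\partial u=\sum_{g\in B_i}\alpha_g(u)\,\partial g,\qquad\text{so that}\qquad 1=\sum_{g\in B_i}\alpha_g(u)\,\phi(g).
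\]
We claim that there are a positive $g\in B_i$ and a set $R'\subseteq R$ with $|R'|=\phi(g)$ and $\sum_{u\in R'}\alpha_g(u)\neq 1$. Otherwise, averaging over all subsets of size $\phi(g)$ shows that the mean of $\alpha_g$ over $R$ is $1/\phi(g)$, for every positive $g$. Averaging the last displayed equation over $u\in R$ then gives $1=p$, a contradiction.

Take such $g$ and $R'$. Replace $g$ in $B_i$ by $g'\coloneqq g-\sum_{u\in R'}u$, and remove $R'$ from $R$. The vector $g'$ is a move because the supports are disjoint, and $\phi(g')=0$. The coefficient of $\partial g$ in the expansion of $\partial g'$ is $1-\sum_{u\in R'}\alpha_g(u)\neq 0$, so the boundaries of $B_i$ still form a basis of $L$. Both $|R|$ and $\phi(B_i)$ have dropped by $\phi(g)$, so~\eqref{eq:enough} still holds.

Repeat this until $B_i$ has a single positive move $g^\star$. By then $R$ has lost $\omega_i-\phi(g^\star)$ moves. Remove $g^\star$ from $B_i$; add it to $R$ if $\phi(g^\star)=1$, and discard it otherwise. In both cases the net decrease of $|R|$ is at most $\omega_i-2$. Each operation keeps the supports disjoint and uses no new arcs, so (i) and (ii) hold.
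\end{proof}

\paragraph{Finding a vertex of small width.}
The moves produced by Lemma~\ref{lem:slice} can have boundaries with large support. The second lemma breaks them up again.

\begin{lemma}\label{lem:vertex}
Let $S\subseteq V$ and $\cT\subseteq 2^V$, and suppose that the space
\begin{equation}\label{eq:L}
L=\{x\in\R^V: x(V)=0,\ \ x_v=0\ \ \forall v\in S,\ \ x(U)=0\ \ \forall U\in\cT\}
\end{equation}
is nonzero. Let $\cB$ be a frame for $L$ with at most $2k$ active arcs in $\delta(U)$ for each $U\in\cT$. Then there is a frame for $L$, using only arcs active in $\cB$, in which some free vertex has width at most $2k-1$.
\end{lemma}

\begin{proof}
Let $N\neq\emptyset$ be the set of free vertices. As $S\cap N=\emptyset$, the equations for $\cT$ cut out $L$ from the $(|N|-1)$-dimensional space of vectors that are supported on $N$ and have sum zero. Choose a subfamily $\cT_0\subseteq\cT$ that does the same and has
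\[
|\cT_0|=|N|-1-\dim L.
\]

For $g\in\cB$, reverse the arcs $a$ with $g_a=-1$. The support of $g$ then decomposes into arc-disjoint directed cycles and directed paths, where each path starts at a vertex with $\partial g>0$ and ends at a vertex with $\partial g<0$. Since $\partial g\in L$, all these ends lie in $N$. Discard the cycles. For $U\in\cT_0$ we have $\partial g(U)=0$, so $g$ has as many paths from $U$ to $V\setminus U$ as from $V\setminus U$ to $U$. Match the paths of the first kind with those of the second.

Do this for all $g\in\cB$ and all $U\in\cT_0$. Let $H$ be the multigraph whose nodes are the paths and whose edges are the matched pairs. Each path matched for $U$ contains an active arc of $\delta(U)$, and the paths are arc-disjoint. So each $U$ contributes at most $k$ pairs in total, and $H$ has at most $k|\cT_0|$ edges.

The paths in a component of $H$ all come from one move $g$. Call the restriction of $g$ to their arcs a \emph{piece} of $g$. The boundary of a piece is supported on $N$, and it sums to zero on $V$ and on each $U\in\cT_0$. It therefore lies in $L$. Moreover, $\partial g$ is the sum of the boundaries of the pieces of $g$. Hence, for each $i$, we may select pieces of moves in $B_i$ whose boundaries form a basis of $L$. The selected pieces form a frame $\cB'$ with $k\dim L$ moves.

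A component of $H$ has at most one more node than it has edges. So the number of paths in the selected pieces is at most
\[
k\dim L+k|\cT_0|=k(|N|-1).
\]
Each path has two ends, which gives
\[
\sum_{v\in N}\sum_{g\in\cB'}|(\partial g)_v|\leq 2k(|N|-1)<2k|N|.
\]
Thus some $v\in N$ has width at most $2k-1$ in $\cB'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Necessity follows from~\eqref{eq:out}. For sufficiency, let $P\neq\emptyset$ be the solution set of~\eqref{eq:system}. For $U\in\cC_1\cup\cC_2$ put $h(U)\coloneqq\max\{h_j(U): j\in\{1,2\},\ U\in\cC_j\}$, and call $U$ \emph{tight at $x$} if $x(U)=|E[U]|+h(U)$. Let $D=(V,A)$ be an orientation of $G$ in which the edges outside the $k$ trees have their prescribed directions.

A \emph{state} consists of a vector $y\in[0,1]^A$ with out-degree vector $c$, a set $S\subseteq V$, a family $\cT\subseteq\cC_1\cup\cC_2$, and a frame for the space $L$ defined by~\eqref{eq:L}, subject to three conditions:
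\begin{enumerate}[(a)]
\item $y_a=\frac12$ on every active arc, and $y_a=1$ on every arc outside the $k$ trees;
\item $c_v\in\Z$ for all $v\in S$, and every $U\in\cT$ is tight at $c$;
\item $P\cap(c+L)\neq\emptyset$.
\end{enumerate}
We do not require $c\in P$. There is a state: take $S=\cT=\emptyset$, the frame given by the trees, and the vector $y$ determined by (a). In this case $P\subseteq c+L$.

Choose a state with $\dim L$ minimum. By (a) and~\eqref{eq:out}, every $U\subseteq V$ satisfies
\begin{equation}\label{eq:active}
\omega(U)\leq|\{a\in\delta(U): a\text{ is active}\}|\leq 2\bigl(c(U)-|E[U]|\bigr).
\end{equation}
The proof now has four steps.

\begin{enumerate}
\item \emph{There is no pair of a point $q\in P\cap(c+L)$ and a free set $U$ such that
\begin{equation}\label{eq:near}
\omega(U)\leq 2k-1,\qquad |q(U)-c(U)|\leq k-\tfrac12\,\omega(U),
\end{equation}
and either $U\in\cC_1\cup\cC_2$ is tight at $q$, or $U=\{v\}$ with $q_v\in\Z$.}

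Suppose there is one. Take $L'$, $\cB'$ and $R$ from Lemma~\ref{lem:slice}, and put
\[
y'\coloneqq y+\frac{q(U)-c(U)}{2k-\omega(U)}\sum_{u\in R}u.
\]
By~\eqref{eq:near}, the coefficient has absolute value at most $\frac12$. The moves in $R$ have disjoint supports, on which $y=\frac12$, and these supports avoid the arcs active in $\cB'$. So $y'\in[0,1]^A$, and (a) holds for $y'$ and $\cB'$.

The out-degree vector $c'$ of $y'$ satisfies $c'-c\in L$ and $c'(U)=q(U)$. Add $U$ to $\cT$ in the first case, and add $v$ to $S$ in the second. The space~\eqref{eq:L} becomes $L'$, and (b) holds for $c'$. Also $q\in c'+L'$, which gives (c). We have found a state with $\dim L'<\dim L$, a contradiction.

\item \emph{We have $c\in P$.}

Suppose not. By (c) there is a point $p\in P\cap(c+L)$. Let $q$ be the last point of $P$ on the segment from $p$ to $c$. Then some $U\in\cC_1\cup\cC_2$ is tight at $q$ and has $c(U)<q(U)$. This set is free because $q-c\in L$. By $h\leq k$ and~\eqref{eq:active},
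\[
0<q(U)-c(U)=h(U)-\bigl(c(U)-|E[U]|\bigr)\leq k-\tfrac12\,\omega(U).
\]
As $\omega(U)$ is an integer, both parts of~\eqref{eq:near} hold, contrary to Step~1.

\item \emph{The point $c$ is a convex combination of integral points $q\in P\cap(c+L)$ with $\lfloor c\rfloor\leq q\leq\lceil c\rceil$.}

By Step~2 and Theorem~\ref{thm:box}, $c$ is a convex combination, with positive coefficients, of integral points $q\in P$ with $\lfloor c\rfloor\leq q\leq\lceil c\rceil$. Each such $q$ agrees with $c$ wherever $c$ is integral, and each set tight at $c$ is tight at $q$. Hence $q-c\in L$ by (b).

\item \emph{We have $L=\{0\}$.}

Suppose not. Each $U\in\cT$ is tight at $c$, so by~\eqref{eq:active} there are at most $2h(U)\leq 2k$ active arcs in $\delta(U)$. Replace the frame by the one from Lemma~\ref{lem:vertex}. No new arc becomes active, so we obtain another state with the same $c$ and $L$, to which Step~1 applies. It has a free vertex $v$ with $\omega(\{v\})\leq 2k-1$.

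Both $\lfloor c_v\rfloor$ and $\lceil c_v\rceil$ occur as values of $q_v$ among the points of Step~3. So one of these points satisfies
\[
|q_v-c_v|\leq\tfrac12\leq k-\tfrac12\,\omega(\{v\}),
\]
again contrary to Step~1.
\end{enumerate}

By Steps~3 and~4, $c$ is an integral point of $P$. Theorem~\ref{thm:flow} gives $y^\star\in\{0,1\}^A$ with $\partial y^\star=\partial y$ and $y^\star_a=1$ whenever $y_a=1$. The orientation encoded by $y^\star$ keeps the prescribed directions. Its out-degree vector is $c\in P$, so it covers $h_1$ and $h_2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\cC_1\coloneqq\cC$, and let $\cC_2$ consist of the complements of the members of $\cC$. Complementation preserves crossing and exchanges unions with intersections, so $\cC_2$ is a crossing family. Let $h_1$ and $h_2$ be constant and equal to $k$. By~\eqref{eq:out}, the out-degree vector $c$ of the fractional orientation $y\equiv\frac12$ satisfies
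\[
c(U)-|E[U]|=\tfrac12|\delta_G(U)|\geq k\qquad\forall U\in\cC_1\cup\cC_2.
\]
So~\eqref{eq:system} is feasible, and Theorem~\ref{thm:two} supplies the orientation.
\end{proof}

The trees were needed only to start the argument, and this allows some freedom at vertices of even degree. Let $V_0\subseteq V$ be nonempty and contain all vertices of odd degree. Suppose there are $k$ trees with vertex set $V_0$ whose edges can be represented by pairwise edge-disjoint paths of $G$ with the same ends. The signed incidence vectors of these paths form a frame for $S=V\setminus V_0$ and $\cT=\emptyset$, and the out-degree vector of $y\equiv\frac12$ is integral on $S$. After dropping the second half of (a), the same proof gives the first assertion of Theorem~\ref{thm:main} under this weaker hypothesis.

\section{Proof of Theorem~\ref{thm:dijoins}}\label{sec:dijoins}

Let $G_0=(V_0,E_0)$ be the component with $k$ edge-disjoint spanning trees, and let $G_1,\dots,G_r$ be the other components. We orient each component afresh, and then compare the result with $D$.

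\begin{enumerate}
\item Give each of $G_1,\dots,G_r$ a $k$-arc-connected orientation, which exists by the theorem of Nash-Williams~\cite{NW60}.

\item Let $\mathcal{U}$ be the family of sets $U\subseteq V$ with $\delta_D^-(U)=\emptyset$ that contain all or none of the vertices of $G_i$, for each $i\geq 1$. It is closed under union and intersection, so
\[
\cC_1\coloneqq\{U\cap V_0: U\in\mathcal{U}\}\setminus\{\emptyset,V_0\}
\]
is a crossing family over $V_0$. So is $\cC_2\coloneqq\{V_0\setminus W: W\in\cC_1\}$. Put $h_1\equiv k$ and $h_2\equiv\ell$.

If $W=U\cap V_0\in\cC_1$ with $U\in\mathcal{U}$, then the edges of $\delta_{G_0}(W)$ are exactly the weight-$1$ arcs of the dicut $\delta_D^+(U)$. There are at least $k+\ell$ of them, and all leave $W$ in $D$. Take the directions of $D$ as the reference orientation of $G_0$. By~\eqref{eq:out}, the out-degree vector of $y\equiv k/(k+\ell)$ satisfies~\eqref{eq:system} for $G_0$. Theorem~\ref{thm:two} now gives an orientation of $G_0$ in which each $W\in\cC_1$ has at least $k$ outgoing and at least $\ell$ incoming arcs.

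\item Let $J$ be the set of arcs in $A_1$ whose new direction agrees with their direction in $D$. Consider a dicut $\delta_D^+(U)$. Its arcs in $J$ are the arcs that leave $U$ in the new orientation, and its arcs in $A_1\setminus J$ are those that enter $U$. If $U\notin\mathcal{U}$, then $U$ separates two vertices of some $G_i$ with $i\geq 1$, and Step~1 provides at least $k$ arcs of each kind. If $U\in\mathcal{U}$, then $U\cap V_0\in\cC_1$ because the dicut has positive weight, and Step~2 provides at least $k$ arcs of the first kind and $\ell$ of the second. Hence $J$ is a $k$-dijoin and $A_1\setminus J$ is an $\ell$-dijoin.\qed
\end{enumerate}

\section{The case of fewer than $k$ trees}\label{sec:fewer}

We first show that Theorem~\ref{thm:two} characterizes the graphs with $k$ edge-disjoint spanning trees.

\begin{proposition}\label{prop:necessary}
If $G=(V,E)$ does not have $k$ edge-disjoint spanning trees, then there are integer-valued crossing-supermodular functions $h_1,h_2\leq k$ such that~\eqref{eq:system} is feasible but no orientation of $G$ covers them.
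\end{proposition}

\begin{proof}
By the theorem of Tutte~\cite{Tutte} and Nash-Williams~\cite{NW61}, $V$ has a partition into $p\geq 2$ nonempty parts $V_1,\dots,V_p$ with fewer than $k(p-1)$ edges between different parts. Let $h_1=h_2\equiv k$ on the crossing family $\{V_1,\dots,V_{p-1}\}$. There are too few edges for an orientation to cover $h_1$. On the other hand, no inequality of~\eqref{eq:system} involves the coordinates in $V_p$. We may therefore satisfy the inequalities first, and then use those coordinates to achieve $x(V)=|E|$.
\end{proof}

In this example there is not even a fractional orientation with the required out-degrees. The next one shows that $k-1$ trees are also too few when $y\equiv\frac12$ is feasible. Note that, with $k$ trees, Theorem~\ref{thm:two} would give the orientation ruled out below.

\begin{proposition}\label{prop:example}
For every $k\geq 2$, there are a graph $G$ with $k-1$ edge-disjoint spanning trees and crossing families $\cC_1,\cC_2$ such that $|\delta_G(U)|=2k$ for all $U\in\cC_1\cup\cC_2$, but no orientation has at least $k$ arcs leaving every such $U$.
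\end{proposition}

\begin{proof}
Choose odd integers $a,b\geq k-1$ with $a+b=2k$. Take a cycle on $2k^2$ vertices, and replace each edge by $k-1$ parallel edges. Divide its vertices into two intervals $X$ and $Y$ of sizes $ka$ and $kb$. Add vertices $u_1,\dots,u_{2k}$, each joined to $X$ by $a$ edges, and vertices $v_1,\dots,v_{2k}$, each joined to $Y$ by $b$ edges. Distribute the new edges so that every vertex of the cycle receives exactly two, and thus has degree $2k$. The graph has $k-1$ edge-disjoint spanning trees: each uses a Hamilton path of the cycle and one edge at each added vertex.

Let $\cC_1$ consist of the singletons in $X\cup Y$, the pairs $\{u_i,v_i\}$, and the complements of these sets. Let $\cC_2$ consist of the pairs $\{v_i,u_{i+1}\}$, with indices modulo $2k$, and their complements. Within each family, any two members are nested, are disjoint, or together cover all vertices. So both families are crossing, and all their cuts have exactly $2k$ edges.

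Suppose that an orientation has at least $k$ arcs leaving each member, and let $f(v)$ be the out-degree of $v$ minus its in-degree. The families are closed under complementation, so $f$ sums to zero on each member. Hence $f$ vanishes on $X\cup Y$, and $f(u_i)=-f(v_i)=f(u_{i+1})$ for all $i$. The common value of the $f(u_i)$ is odd because $a$ is odd. For $Z\coloneqq X\cup\{u_1,\dots,u_{2k}\}$ we obtain
\[
2k\leq|f(Z)|\leq|\delta_G(Z)|=2k-2,
\]
a contradiction.
\end{proof}

\section{Connected graphs and a single crossing family}\label{sec:conj}

Neither example in Section~\ref{sec:fewer} is an instance of the problem in Theorem~\ref{thm:main}, where the second family consists of the complements of the first. For that problem, a single spanning tree may be enough for every $k$.

\begin{conjecture}\label{conj}
Let $k\geq 1$. If $G$ is connected and every member $U$ of a crossing family $\cC$ satisfies $|\delta_G(U)|\geq 2k$, then $G$ has an orientation that is $k$-arc-strong for $\cC$.
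\end{conjecture}

For $k=1$ this is the theorem of~\cite{ADN}, and Schrijver's example~\cite{S80} shows that connectivity cannot be omitted there. For $k\geq 2$ we have neither a proof nor a counterexample. Applied to the dicuts of a digraph, Conjecture~\ref{conj} would give Kir\'aly's conjecture in full. Our argument treats $\cC_1$ and $\cC_2$ as unrelated families, and Proposition~\ref{prop:example} shows that a proof of Conjecture~\ref{conj} must use the relation between them.

\end{document}
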